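\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}\newcommand\FF{\mathbb F}
\newcommand\OO{\mathcal O}\newcommand\LL{\mathbb L}
\newcommand\GG{\mathbf G}\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}\newcommand\cD{\mathcal D}
\renewcommand\phi\varphi
\DeclareMathOperator{\ha}{ha}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Sht}{Sht}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}\newtheorem{defin}[theor]{Definition}
\theoremstyle{remark}\newtheorem{rema}[theor]{Remark}

\title{$\mu$-ordinary Hasse invariants for arbitrary ramification and level}
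\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $\mu$-ordinary Hasse invariants without any hypothesis of good reduction. For truncated $p$-divisible groups with an action of the integers of any $p$-adic field, the invariant exists over every base of characteristic $p$, needs no Pappas--Rapoport filtration, has the smallest possible weight and is compatible with duality. We also obtain invariants for arbitrary orders, and for Shimura varieties of Hodge type at any level. For an arbitrary reductive group at parahoric level, we determine which Newton strata are detected by a section of a power of the Hodge bundle.

\medskip\noindent\textsc{R\'esum\'e.} Nous construisons des invariants de Hasse $\mu$-ordinaires sans hypoth\`ese de bonne r\'eduction. En niveau parahorique, nous d\'eterminons les strates de Newton qui admettent un invariant de Hasse.
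\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chronology}

The classical Hasse invariant separates ordinary from supersingular elliptic curves. For a $p$-divisible group $G$ over an $\FF_p$-scheme, with dual $G^D$, it is a section of $(\det\omega_{G^D})^{p-1}$ whose non-vanishing locus is the ordinary locus. Endomorphisms of $G$ can force this section to be zero. One then looks for a section that detects the $\mu$-ordinary locus, where the Newton polygon is the Galois average of the Hodge polygon.

Goldring and Nicole \cite{GN} found such a section on unitary Shimura varieties with good reduction. Koskivirta and Wedhorn \cite{KW} constructed one on stacks of $G$-zips, and so at hyperspecial level for Hodge type. At the same level, Boxer \cite{Bo} and Goldring--Koskivirta \cite{GK} treated all Ekedahl--Oort strata, by extending by zero a trivialization of a power of the Hodge bundle.

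Our starting point is the local theorem of Hernandez \cite{He}. Let $\OO$ be the ring of integers of an \emph{unramified} extension of $\QQ_p$ of degree $f$. To each $p$-divisible $\OO$-module, truncated at a level that is large compared with its signature, he attaches a section of $(\det\omega_{G^D})^{p^f-1}$. It detects $\mu$-ordinarity and is compatible with base change and duality. Bijakowski and Hernandez \cite{BH} then reached level one and allowed ramification, provided that the group comes with a Pappas--Rapoport filtration. Duality for partial invariants was studied further in \cite{Bi}.

In the ramified case this filtration is additional data, and a family need not admit one. The constructions above also do not address non-maximal orders, ramified reductive groups, or groups that are not quasi-split. We treat all these cases.

\subsection{Results}

Let $k=\overline\FF_p$ be the residue field of $\overline\QQ_p$. Let $F/\QQ_p$ be \emph{any} finite extension, with ring of integers $\OO$, residue field $\kappa_F$, ramification index $e$ and residue degree $f$. Fix $h\geq1$. A signature is a family $\mu=(q_\tau)$ of integers in $[0,h]$, indexed by the embeddings $\tau:F\to\overline\QQ_p$. Let $E$ be its reflex field, with residue field $\kappa_E$, and let $\mu^D=(h-q_\tau)$.

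Put $\Lambda=\OO^h$. The $F$-stable subspaces of $\Lambda\otimes\overline\QQ_p$ whose $\tau$-part has dimension $q_\tau$ form a variety over $E$. Its Zariski closure in the Grassmannian of $\Lambda\otimes_{\ZZ_p}\OO_E$ is the \emph{local model} $\mathbf M$.

\begin{defin}\label{defsig}
Let $G$ be a Barsotti--Tate group of level $r\leq\infty$ over a $\kappa_E$-scheme $S$, with an action of $\OO$. Let $H$ be the value on $S$ of its covariant Dieudonn\'e crystal. We call $G$ an \emph{$\OO$-module of signature $\mu$} if, locally on $S$, some $\OO$-linear isomorphism $H\simeq\Lambda\otimes\OO_S$ carries $\omega_{G^D}\subset H$ to a point of $\mathbf M$.
\end{defin}

For unramified $F$ this only prescribes the ranks $q_\tau$, as in \cite{He}. In general it is the condition defining the flat moduli spaces of \cite{PR}. A geometric fibre is \emph{$\mu$-ordinary} if its $p$-torsion is that of the explicit $\OO$-module of Section~\ref{sectO}. For $r=\infty$ this is equivalent to the usual condition on the Newton polygon.

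Each $\tau$ induces an embedding $\bar\tau:\kappa_F\to k$. Define characters of $\kappa_F^\times$ by
\[\chi_j(x)=\prod_{\tau\,:\,q_\tau\geq j}\bar\tau(x),\qquad 1\leq j\leq h,\]
and let $N_\mu$ be the least common multiple of their orders. It divides $p^f-1$. It also divides $|\kappa_E|-1$, because $\prod_{q_\tau\geq j}\tau$ maps $F$ to $E$.

\begin{theor}\label{thrA}
Let $2\leq r\leq\infty$; if $F$ is unramified, $r=1$ is also allowed. Every $\OO$-module $G$ of level $r$ and signature $\mu$, over any $\kappa_E$-scheme $S$, carries a section
\[\ha(G)\in H^0\big(S,(\det\omega_{G^D})^{N_\mu}\big)\]
which is invertible exactly at the $\mu$-ordinary points. Moreover:
\begin{enumerate}
\item It is compatible with isomorphisms and base change. Its value at a geometric point $s$ depends only on $G_s[p]$.
\item Let $N$ be a positive multiple of $N_\mu$ and of $p-1$. Then $N_{\mu^D}$ divides $N$, there is a canonical isomorphism $(\det\omega_{G^D})^N\simeq(\det\omega_G)^N$, and
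\[\ha(G)^{N/N_\mu}=c\cdot\ha(G^D)^{N/N_{\mu^D}}\]
for a constant $c\in\kappa_E^\times$ independent of $G$ and $S$.
\item The weight is optimal: if sections of $(\det\omega_{G^D})^N$ are compatible with isomorphisms and invertible at $\mu$-ordinary points, then $N_\mu$ divides $N$.
\end{enumerate}
\end{theor}

For unramified $F$, the invariant of \cite{He} is a constant multiple of $\ha^{(p^f-1)/N_\mu}$. In the Hilbert case ($h=2$ and all $q_\tau=1$) the optimal weight is $(p-1)/\gcd(e,p-1)$.

Existence requires much less than an action of a maximal order: additional structure on the generic fibre is enough. Let $\GG\subset\GL_n$ be a connected reductive group over $\QQ_p$. For a cocharacter $\mu$ of $\GG_{\overline\QQ_p}$, let $\bar\mu$ be the average of the dominant representatives of its Galois conjugates. Suppose that $\mu$ has weights in $\{0,1\}$, and let $\Xi_\mu$ be its weight $1$ space.

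Let $\mathcal X$ be a flat scheme of finite type over the integers of a finite extension of $\QQ_p$. We say that a $p$-divisible group $G/\mathcal X$ has \emph{type $(\GG,\mu)$} if the following holds. For every complete algebraically closed field $C\supset\overline\QQ_p$ and every $x\in\mathcal X(\OO_C)$, there is a basis of $T_pG_x$ in which the Hodge--Tate subspace $\Lie G_x\otimes C(1)\subset T_pG_x\otimes C$ belongs to $\GG(C)\cdot\Xi_\mu$. A point $s$ of $S=\mathcal X\otimes k$ is \emph{$\mu$-ordinary} if the slopes of $G_s$ are the weights of $\bar\mu$.

\begin{theor}\label{thrB}
There is an integer $N\geq1$, prime to $p$ and depending only on $\GG\subset\GL_n$ and $\mu$, with the following property. For every $G/\mathcal X$ of type $(\GG,\mu)$ and all large $m$, the $\mu$-ordinary locus of $S$ is the non-vanishing locus of a section of $(\det\omega_{G^D})^{Np^m}$. If $S$ is weakly normal, one can take $m=0$.
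\end{theor}

This covers any order in a semisimple $\QQ_p$-algebra, once the Tate module and the signature are fixed; one takes for $\GG$ the centralizer of the algebra. By \cite[\S2.3]{CS}, it also covers every flat model of a Shimura variety of Hodge type to which the abelian scheme extends, for any prime and any level. If the model is proper and the Hodge bundle is ample, the $\mu$-ordinary locus is therefore affine.

Finally, one would like a Hasse invariant for the maximal Newton stratum of every group, and for the other strata too. Let $\GG/\QQ_p$ be connected reductive and $\mu$ \emph{any} cocharacter. Let $\cG$ be a parahoric model of $\GG$, with a closed immersion $\cG\subset\GL_n$. For $b$ in the Kottwitz set $B(\GG,\mu)$, let $\Sht^{\leq b}$ be the stack, on perfect $k$-schemes, of crystals with $\cG$-structure that are bounded by $\mu$ and have Newton classes $\leq b$. It carries a Hodge line bundle $\lambda$ (see Sections~\ref{sectN} and~\ref{sectP}). A \emph{Hasse invariant for $b$} is a section of some $\lambda^N$, $N\geq1$, whose non-vanishing locus is the stratum of $b$.

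\begin{theor}\label{thrC}
A Hasse invariant for $b$ exists if and only if the affine Deligne--Lusztig variety $X(\mu,b)$ has dimension zero. The possible weights $N$ are then the positive multiples of one integer, which is prime to $p$.

In particular, the maximal Newton stratum has a Hasse invariant if and only if its Newton point is $\bar\mu$. This is always the case when $\GG$ is quasi-split.
\end{theor}

The last condition cannot be removed by allowing other line bundles. For $\GL_2$ of a quaternion algebra, we give a family in which the complement of the maximal stratum is not the support of a Cartier divisor (Proposition~\ref{proex}).

We give a closed formula for the weight only in Theorem~\ref{thrA}, and we do not bound $m$ in Theorem~\ref{thrB}. For ramified $F$ and non-reduced $S$, we do not claim that $\ha(G)$ depends only on $G[p]$.

\subsection{Construction}

On the $\mu$-ordinary locus only finitely many crystals occur, so a power of the Hodge bundle is trivial there. As in \cite{Bo,GK}, we want this trivialization to vanish along the boundary. Since there is no stack of zips for a reductive group to compute on, we test this on valuation rings.

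A degenerating family defines a function $\eta$ on the set of all lattices in the generic isocrystal. Its value on the given lattice is the order of vanishing. We show that $\eta$ is submodular, hence midpoint convex, and that Frobenius multiplies it by $p$. These two facts force $\eta\geq0$, with equality only if the Newton polygon is constant. Neither the endomorphisms nor the Hodge weights enter this argument.

Section~\ref{sectN} fixes notation. Section~\ref{sectV} treats valuation rings, and Section~\ref{sectPerf} perfect bases. In Sections~\ref{sectO} to~\ref{sectD} we prove Theorem~\ref{thrA}; displays and the normality of the local model allow us to leave the perfect setting. Section~\ref{sectC} proves Theorem~\ref{thrB} by a finiteness result over $\OO_C$. Section~\ref{sectP} contains Theorem~\ref{thrC} and the counterexample.

\section{Notation and determinants}\label{sectN}

\subsection{Crystals}

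Let $R$ be a perfect $k$-algebra and $\sigma$ the Frobenius of $W(R)$. A \emph{crystal} over $R$ is a finite projective $W(R)$-module $M$ with a $\sigma$-linear bijection $\phi$ of $M[1/p]$. A \emph{lattice} is a finite projective submodule $L\subset M[1/p]$ with $L[1/p]=M[1/p]$. For a smooth closed subgroup $\cG\subset\GL_{n,\ZZ_p}$, a \emph{$\cG$-crystal} is a $\cG$-torsor $\cP$ over $W(R)$ with an isomorphism $\sigma^*\cP[1/p]\simeq\cP[1/p]$. It has an underlying crystal of rank $n$. These notions extend to perfect schemes by gluing.

Bhatt and Scholze \cite[\S5]{BS} attach to two lattices an invertible $R$-module $\det(L:L')$. It is compatible with isomorphisms and base change, there are natural isomorphisms
\[\det(L:L')\otimes\det(L':L'')\simeq\det(L:L''),\]
and $\det(L:L')=\det_R(L/L')$ when $pL\subset L'\subset L$. Signs in these isomorphisms will play no role.

\begin{defin}
The \emph{Hodge bundle} of $M$ is $\lambda(M)=\det(M:\phi M)$.
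\end{defin}

If $M$ is the covariant Dieudonn\'e module of $G$, with $V=p\phi^{-1}$, then $\omega_{G^D}$ is $\omega=VM/pM$, and $V^{-1}$ identifies $\omega^{(p)}$ with $M/\phi M$. Thus $\lambda(M)=(\det\omega)^p$. Over a perfect base, taking $p$-th roots identifies sections of $\lambda^N$ with sections of $(\det\omega)^N$.

By Grothendieck's specialization theorem \cite[\S2.3]{Ka}, for every real $c$,
\begin{equation}\label{eqclosed}
\text{the locus where the sum of the squares of the Newton slopes is $<c$ is closed.}
\end{equation}
Over an algebraically closed field, the morphisms between two crystals form a finite $\ZZ_p$-module, which does not change when the field is enlarged.

\begin{lemm}\label{lemfin}
The automorphisms of a crystal $M$ over $k$ act on $\lambda(M)$ through a character of finite order prime to $p$.
\end{lemm}

\begin{proof}
Join $M$ and $\phi M$ to $M\cap\phi M$ by chains of lattices with steps of length one. An automorphism congruent to $1$ modulo a high power of $p$ acts trivially on every step, and such automorphisms form a subgroup of finite index. Finite subgroups of $k^\times$ have order prime to $p$.
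\end{proof}

\subsection{Descent from the perfection}

A \emph{Dieudonn\'e space} over a field of characteristic $p$ is a finite-dimensional vector space $H$, with a subspace $\omega$ and linear maps $\phi:H^{(p)}\to H$, $V:H\to H^{(p)}$, such that $\Ker V=\im\phi$ and $\Ker\phi=\im V=\omega^{(p)}$. The following lemma is due to Oort \cite{Oo}; we recall the proof.

\begin{lemm}\label{lemtheta}
Let $m_0=p^{n!}-1$. For Dieudonn\'e spaces of dimension $n$, there is a basis $\theta$ of $(\det\omega)^{m_0}$ compatible with isomorphisms and field extensions.
\end{lemm}

\begin{proof}
For a subspace $X$ put $\alpha X=\phi(X^{(p)})$ and $\beta X=V^{-1}(X^{(p)})$. Both operations are increasing, $\alpha H=\beta0$, and
\[\dim\alpha X=\dim X-\dim(X\cap\omega),\qquad\dim\beta X=\dim\beta0+\dim(X\cap\omega).\]
Start with the flag $\{0,H\}$ and repeatedly replace a flag by the union of its images under $\alpha$ and $\beta$. The flags increase, so they stabilize at some $0=H_0\subsetneq\dots\subsetneq H_c=H$. Put $B_i=H_i/H_{i-1}$.

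The chain $\alpha H_0\subset\dots\subset\alpha H_c=\beta H_0\subset\dots\subset\beta H_c$ has exactly $c$ strict steps, and its two steps of index $i$ have total dimension $\dim B_i>0$. So for each $i$ exactly one of them is strict, and its quotient is isomorphic to $B_i^{(p)}$. This gives a permutation $w$ and isomorphisms $B_{w(i)}\simeq B_i^{(p)}$, whose iterates trivialize $(\det B_i)^{m_0}$. It also shows that each graded piece of $\omega$ is $0$ or $B_i$. Hence $\det\omega$ is a product of some of the $\det B_i$.
\end{proof}

A reduced noetherian $\FF_p$-scheme is \emph{weakly normal} if, on every open set, a rational function with regular $p$-th power is regular. Normal schemes are weakly normal.

\begin{lemm}\label{lemdesc}
Let $S$ be a weakly normal $k$-scheme, $\omega$ a vector bundle on $S$, and $a$ a section of $(\det\omega)^N$ on the perfection of $S$. Suppose that at each generic point $\xi$, the fibre $\omega_\xi$ is part of a Dieudonn\'e space $H_\xi$ over $\kappa(\xi)$. Suppose also that either $a(\xi)=0$, or the pair $(H_\xi,a(\xi))$ is geometrically isomorphic to a pair defined over $k$. Then $a$ comes from $S$.
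\end{lemm}

\begin{proof}
We have $a(\xi)^{m_0}\in k\cdot\theta^N$. So $a(\xi)$ is both separable and purely inseparable over $\kappa(\xi)$, and $a$ is a rational section on $S$. Some $a^{p^m}$ is regular on $S$, hence so is $a$.
\end{proof}

\section{The case of a valuation ring}\label{sectV}

Let $K^+\supset k$ be a valuation ring, of any rank, with algebraically closed fraction field $K$ and valuation $v$. Let $M$ be a crystal over $K^+$. Suppose given a crystal $L_0$ over $k$ and an isomorphism
\[\iota:L_0\otimes W(K)\simeq M\otimes W(K).\]
A basis of $\lambda(L_0)$ is then $c$ times a basis of $\lambda(M)$, for some $c\in K^\times$. Put $\eta=v(c)$.

\begin{theor}\label{thrval}
We have $\eta\geq0$, and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\eta=0$;
\item[(b)] the generic and special fibres of $M$ have the same Newton polygon;
\item[(c)] $\iota$ comes from an isomorphism $L_0\otimes W(K^+)\simeq M$.
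\end{enumerate}
\end{theor}

\subsection{A function on lattices}

Put $\LL=L_0[1/p]$. For a lattice $L\subset\LL$, let
\[M_L=M[1/p]\cap\iota\big(L\otimes W(K)\big).\]

\begin{lemm}
The module $M_L$ is a lattice with generic fibre $L\otimes W(K)$, and $M_{L_0}=M$. If $L'\subset L$ has colength one, then $M_L/M_{L'}$ is free of rank one over $K^+$.
\end{lemm}

\begin{proof}
Since $W(K^+)[1/p]\cap W(K)=W(K^+)$, we have $M_{p^jL_0}=p^jM$. Suppose that the first assertion holds for $L$, and let $L'\subset L$ have colength one. Then $M_{L'}$ is the kernel of $M_L\to(L/L')\otimes K$. The image of this map is a non-zero finitely generated $K^+$-submodule of a line, so it is free of rank one. Hence $M_L$ has a basis $x_1,\dots,x_n$ such that $px_1,x_2,\dots,x_n$ is a basis of $M_{L'}$. Every lattice is reached from some $p^jL_0$ by such steps.
\end{proof}

Let $d(L,L')$ be the valuation of a basis of the $k$-line $\det(L:L')$ with respect to the $K^+$-line $\det(M_L:M_{L'})$. Then
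\[d(L,L'')=d(L,L')+d(L',L''),\quad d(pL,pL')=d(L,L'),\quad d(\phi L,\phi L')=p\,d(L,L').\]
The last equality holds because $M_{\phi L}=\phi M_L$ and $\phi$ is $\sigma$-linear. Put $\eta(L)=d(L,\phi L)$, so that $\eta=\eta(L_0)$. We obtain
\begin{equation}\label{eqeta}
\eta(pL)=\eta(L),\qquad\eta(\phi L)=p\,\eta(L),\qquad\eta(L')-\eta(L)=(p-1)\,d(L,L').
\end{equation}

\begin{lemm}\label{lemsub}
We have $\eta(L+L')+\eta(L\cap L')\leq\eta(L)+\eta(L')$. If equality holds, then $M_L+M_{L'}=M_{L+L'}$.
\end{lemm}

\begin{proof}
By \eqref{eqeta}, the inequality means $d(L,L\cap L')\leq d(L+L',L')$. Choose a chain $L\cap L'=A_0\subset\dots\subset A_l=L$ with steps of length one, and put $B_i=A_i+L'$. Then $A_i/A_{i-1}\simeq B_i/B_{i-1}$. The map
\[M_{A_i}/M_{A_{i-1}}\longrightarrow M_{B_i}/M_{B_{i-1}}\]
is therefore given, in bases, by a non-zero $\delta_i\in K^+$, and $d(B_i,B_{i-1})=d(A_i,A_{i-1})+v(\delta_i)$. Summing gives the inequality. If equality holds, all the $\delta_i$ are units, so $M_L\to M_{L+L'}/M_{L'}$ is surjective.
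\end{proof}

The next lemma is a standard step in discrete convex analysis \cite{FM}. Given a basis $(\epsilon_i)$ of $\LL$ and $x\in\ZZ^n$, write $L(x)=\bigoplus_i p^{x_i}W(k)\epsilon_i$.

\begin{lemm}\label{lemmid}
For any basis, the function $g(x)=\eta(L(x))$ satisfies
\[g\big(\lfloor\tfrac{x+y}2\rfloor\big)+g\big(\lceil\tfrac{x+y}2\rceil\big)\leq g(x)+g(y).\]
\end{lemm}

\begin{proof}
We know that $g(\min(x,y))+g(\max(x,y))\leq g(x)+g(y)$, and that $g$ is invariant under translation by $\mathbf 1=(1,\dots,1)$. This settles the case where all $|x_i-y_i|\leq1$.

Otherwise we may assume $m=\max_i(x_i-y_i)\geq2$. Let $I$ be the set of indices attaining this maximum. The inequality for $x$ and $y+(m-1)\mathbf 1$ reads
\[g(x-\mathbf 1_I)+g(y+\mathbf 1_I)\leq g(x)+g(y).\]
The new pair has the same sum and a smaller value of $\sum|x_i-y_i|$. We conclude by induction.
\end{proof}

\subsection{Positivity}

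By Dieudonn\'e--Manin, there are $s\geq1$ and a basis $(e_i)$ of $\LL$ with $\phi^se_i=p^{a_i}e_i$. Let $\LL=\bigoplus_a\LL_a$ be the grading by the $a_i$, and let $z$ act on $\LL_a$ by $p^a$. The operator $z^{-1}\phi^s$ acts by $\sigma^s$ on coordinates. Since $k$ is a union of finite fields, every lattice is stable under a power of this operator. Thus, for each $L$,
\begin{equation}\label{eqz}
\eta(z^{\pm m}L)=\eta(\phi^{\pm sm}L)=p^{\pm sm}\eta(L)\quad\text{for all sufficiently divisible }m\geq1.
\end{equation}

\begin{prop}\label{propos}
We have $\eta(L)\geq0$ for every lattice $L$.
\end{prop}

\begin{proof}
Suppose first that $L$ is graded. In a homogeneous basis it is the midpoint of $z^mL$ and $z^{-m}L$. Lemma~\ref{lemmid} and \eqref{eqz} give $2\eta(L)\leq(p^{sm}+p^{-sm})\eta(L)$, whence $\eta(L)\geq0$.

In general, let $L^+$ and $L^-$ be the graded lattices associated with $L$ for the filtrations $(\LL_{\geq a})$ and $(\LL_{\leq a})$. Bases of $L$ adapted to these filtrations give $L=uL^+=u'L^-$, where $u-1$ strictly raises degrees and $u'-1$ strictly lowers them. Both $u_m=z^muz^{-m}$ and $u'_m=z^{-m}u'z^m$ tend to $1$ as $m\to\infty$. By Gauss decomposition, for large $m$,
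\[(u'_m)^{-1}u_m=\alpha_m\beta_m^{-1},\]
where $\alpha_m$ does not lower degrees, $\beta_m$ does not raise them, and both tend to $1$. It follows that $z^{-m}\beta_mz^m$ and $z^m\alpha_mz^{-m}$ also tend to $1$. So they stabilize $L^+$ and $L^-$ for large $m$. With $\gamma_m=u_m\beta_m=u'_m\alpha_m$, this gives
\[z^mL=\gamma_mz^mL^+,\qquad z^{-m}L=\gamma_mz^{-m}L^-.\]

Choose a homogeneous basis $(\epsilon_i)$ in which $L^+=L(x)$ and $L^-=L(y)$. The graded lattices $A=L(\lfloor\frac{x+y}2\rfloor)$ and $B=L(\lceil\frac{x+y}2\rceil)$ do not depend on $m$, so $\gamma_m$ stabilizes them for large $m$. Lemma~\ref{lemmid} in the basis $(\gamma_m\epsilon_i)$ now gives, for $m$ large and divisible,
\[0\leq\eta(A)+\eta(B)\leq\eta(z^mL)+\eta(z^{-m}L)=(p^{sm}+p^{-sm})\,\eta(L).\qedhere\]
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem~\ref{thrval}]
We have just proved $\eta\geq0$, and (c) clearly implies (a).

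Assume (a). For $j\in\ZZ$ and $m\geq1$, the lattice $L'=p^j\phi^mL_0$ has $\eta(L')=0$. By Proposition~\ref{propos}, equality holds in Lemma~\ref{lemsub}, so $M+p^j\phi^mM=M_{L_0+L'}$. Let $\overline M$ be the special fibre. Specializing, we see that the length of $(\overline M+p^j\phi^m\overline M)/\overline M$ is that of $(L_0+L')/L_0$. As $j$ varies, these lengths determine the Hodge polygon of $\phi^m$. The Newton polygon is the limit of these Hodge polygons divided by $m$ \cite[1.4.4]{Ka}. This proves (b).

Assume (b). Let $P=M_L$, where $L$ is spanned by the $e_i$. We claim that the $e_i$ form a basis of $P$. This implies (c), since then $M[1/p]=\LL\otimes W(K^+)$ and $M=M_{L_0}=L_0\otimes W(K^+)$.

Put $\Phi=p^{-\min a_i}\phi^s$ and $\varsigma=\sigma^s$, and let $l$ be the number of minimal $a_i$. Then $\Phi P\subset P$. By (b), both $\Phi$ and $\Phi^2$ have rank $l$ on $P/pP$, at the generic point and at the closed point. Hence $P/pP=\im\Phi\oplus\Ker\Phi$. In a lifted basis, $\Phi$ has a block matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a$ invertible and $b,c,d$ divisible by $p$. The equations
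\[X=\big(c+d\,\varsigma X-Xb\,\varsigma X\big)a^{-1},\qquad Y=\varsigma^{-1}\big(a^{-1}(Yc\,\varsigma Y+Yd-b)\big)\]
have solutions divisible by $p$, because their right-hand sides are $p$-adic contractions. The graphs of $X$ and $Y$ give a $\Phi$-stable decomposition $P=P'\oplus P''$, with $\Phi$ bijective on $P'$ and $\Phi P''\subset pP''$.

The generic fibre of $P'$ is therefore spanned by the $e_i$ with $a_i$ minimal, and that of $P''$ by the other $e_i$. Since $K^+$ is strictly henselian, the unit-root crystal $P'$ has a basis fixed by $\Phi$. It differs from the corresponding $e_i$ by an element of $\GL_l(W(\FF_{p^s}))$, so these $e_i$ form a basis of $P'$. The Newton polygon of $P''$ is again constant. Repeating the argument on $P''$ proves the claim.
\end{proof}

\section{Construction in the case of a perfect base}\label{sectPerf}

Let $\cP_1,\dots,\cP_l$ be pairwise non-isomorphic $\cG$-crystals over $k$, whose underlying crystals have the same Newton polygon $\nu$. Let $N\geq1$ be such that $\Aut(\cP_i)$ acts trivially on $\lambda(\cP_i)^N$ for all $i$. Choose bases $t_i$ of these lines.

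\begin{theor}\label{thrperf}
Let $\cP$ be a $\cG$-crystal over a perfect $k$-scheme $S$. Suppose that the locus $U$ with Newton polygon $\nu$ is open, and that every geometric fibre over $U$ is isomorphic to the base change of some $\cP_i$. Then $\lambda(\cP)^N$ has a unique section which vanishes outside $U$ and takes the value $t_i$ at each geometric fibre isomorphic to $\cP_i$. It is compatible with isomorphisms and base change.
\end{theor}

\begin{proof}
As $S$ is reduced, uniqueness and the compatibilities are clear. We may assume that $S$ is affine and $\lambda(\cP)$ is trivial. We construct the graph of the section.

The isomorphisms from $\cP_i$ to $\cP$ are represented by a perfect affine $S$-scheme $I_i$, since they are defined by equations on Witt coordinates. The universal isomorphism and $t_i$ give a morphism $I_i\to\mathbb A^1_S$. Let $\Gamma\subset\mathbb P^1_S$ be the union of the images of the $I_i$ and of the zero section over $S\smallsetminus U$. An isomorphism between base changes of $\cP_i$ and $\cP_j$ is defined over $k$, so it forces $i=j$ and preserves $t_i$. Thus each geometric fibre of $\Gamma\to S$ consists of one rational point.

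We claim that $\Gamma$ is closed. It is the image of a quasi-compact morphism, so it suffices to check stability under specialization. This is clear over $S\smallsetminus U$. A specialization $y'$ of a point in the image of $I_i$ is realized by a morphism $\Spec K^+\to\mathbb P^1_S$, with $K^+$ as in Section~\ref{sectV}, whose generic point lifts to $I_i$. We are in the situation of Theorem~\ref{thrval}.

If $y'$ lies over $S\smallsetminus U$, then $\eta>0$, so $y'$ is on the zero section. If $y'$ lies over $U$, the isomorphism of underlying crystals extends to $K^+$. It respects the $\cG$-structures, because $\cG$ is closed in $\GL_n$ and $W(K^+)\subset W(K)$. So $y'$ is in the image of $I_i$. This proves the claim.

With its reduced structure, $\Gamma$ is proper over $S$ and closed in $\mathbb A^1_S$, hence finite over $S$. Being bijective on geometric points, $\Gamma\to S$ is a universal homeomorphism. It becomes an isomorphism after perfection \cite[Lemma 3.8]{BS}, and its inverse is the required section.
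\end{proof}

\section{$\OO$-modules over a perfect base}\label{sectO}

We return to the notation of Theorem~\ref{thrA}, with $\cG=\GL_\OO(\Lambda)$. A Dieudonn\'e $\OO$-module of signature $\mu$ is a $\cG$-crystal with $pM\subset\phi M\subset M$, such that $\omega\subset M/pM$ satisfies the condition of Definition~\ref{defsig}.

\subsection{The $\mu$-ordinary module}

Let $\pi$ be a uniformizer of $\OO$. The ring $\OO\otimes_{\ZZ_p}W(k)$ is a product of discrete valuation rings, indexed by the embeddings $i:\kappa_F\to k$. Put
\[a_{i,j}=|\{\tau:\bar\tau=i,\ q_\tau\geq j\}|,\qquad a_j=\sum_ia_{i,j},\qquad u_j=(\pi^{a_{i,j}})_i.\]
Let $M^{(j)}=\OO\otimes W(k)$, with $\phi(x)=(1\otimes\sigma)(u_jx)$. This Dieudonn\'e module has slope $a_j/ef$, and the $i$-part of its $\omega$ has dimension $a_{i,j}$. It has the signature for which $q_\tau$ is replaced by $1$ if $q_\tau\geq j$ and by $0$ otherwise. Hence
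\[M^{ord}=M^{(1)}\oplus\dots\oplus M^{(h)}\]
has signature $\mu$.

We use the following consequence of the two main theorems of \cite{BH}. Over an algebraically closed field, consider the $p$-divisible $\OO$-modules that admit a Pappas--Rapoport filtration of type $\mu$. Their Newton polygons lie on or above that of $M^{ord}$, and those with equal polygon form a single isomorphism class. Such a filtration has graded pieces killed by $\pi$, whose dimensions on the $i$-part are the $q_\tau$ with $\bar\tau=i$. Every geometric point of $\mathbf M\otimes k$ admits one: lift the point to a valuation ring of mixed characteristic, and saturate the partial sums of the $\tau$-parts.

So the hypotheses of Theorem~\ref{thrperf} hold for every family of signature $\mu$, with the single crystal $\cP_1=M^{ord}$.

\begin{lemm}\label{lemweight}
The character of $\Aut_\OO(M^{ord})$ on $\det\omega$ has order $N_\mu$.
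\end{lemm}

\begin{proof}
The sets $\{\tau:q_\tau\geq j\}$ are nested, so two of the $M^{(j)}$ with the same slope are equal. The $\OO$-linear endomorphism ring of each is $\OO$. Thus the automorphism group is a product of groups $\GL_l(\OO)$, one for each slope. An element $g$ of the factor containing $M^{(j)}$ acts on $\det\omega$ by $\prod_ii(\det\bar g)^{a_{i,j}}=\chi_j(\det\bar g)$.
\end{proof}

Fix a basis of $(\det\omega)^{N_\mu}$ for $M^{ord}$. Theorem~\ref{thrperf} gives a section $\ha(M)$ of $(\det\omega)^{N_\mu}$, for every $M$ of signature $\mu$ over a perfect base.

\subsection{Dependence on the $p$-torsion}

\begin{prop}\label{protors}
Let $M_0,M_1$ have signature $\mu$ over an algebraically closed field $K$. Every $\OO$-linear isomorphism of Dieudonn\'e spaces $M_0/p\simeq M_1/p$ carries $\ha(M_0)$ to $\ha(M_1)$.
\end{prop}

\begin{proof}
Lift the isomorphism to the underlying free $\OO\otimes W(K)$-modules. We get one module $M$ with two structures $(\phi_0,V_0)$ and $(\phi_1,V_1)$, congruent modulo $p$. Then $V_0M=V_1M$, so $g=V_1^{-1}V_0$ is an automorphism of $M$, with $\phi_1=g\phi_0$. Modulo $p$ we have $(g-1)\phi_0=0$ and $V_0(g-1)=0$, and hence $(g-1)^2=0$.

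Over the perfection of $K[t]$, the map $g_t=1+[t](g-1)$ is therefore invertible. The pair $(g_t\phi_0,V_0g_t^{-1})$ is a family of signature $\mu$ joining $M_0$ to $M_1$, and its Dieudonn\'e space is constant. In particular $\theta$ is constant. Let $c\in k^\times$ be defined by $\ha^{m_0}=c\,\theta^{N_\mu}$ on $M^{ord}$. For each $t\in K$, either $\ha(t)=0$ or $\ha(t)^{m_0}=c\,\theta^{N_\mu}$. So $\ha$ is a regular function on the perfect affine line with finitely many values, and it is constant.
\end{proof}

In particular, $\ha(M)\neq0$ if and only if $M\simeq M^{ord}$, if and only if $M/p\simeq M^{ord}/p$.

\section{Case of an arbitrary base}\label{sectS}

\subsection{A normal parameter space}

Let $R$ be an $\FF_p$-algebra. Consider pairs $(P,\omega)$, where $P$ is a finite projective $W_2(R)$-module and $\omega$ is a direct summand of $H=P\otimes R$. Choose a decomposition $P=P_0\oplus P_1$ with $P_0$ lifting $\omega$, and put $\widetilde P=(\bar P_0\oplus\bar P_1)^{(p)}$; bars denote reduction to $R$. In local bases, a morphism of pairs acts on $\widetilde P$ by the rule
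\[\begin{pmatrix}a&b\\{}^Vc&d\end{pmatrix}\longmapsto\begin{pmatrix}\bar a^{(p)}&0\\c&\bar d^{(p)}\end{pmatrix}.\]
This defines an additive functor compatible with base change; see \cite{KP,Ho} for its use with local models. If $R$ is perfect, $P=M/p^2M$, and $Q\subset M$ is the preimage of $\omega$, then $\widetilde P=(Q/pQ)^{(p)}$.

A \emph{triple} is a pair together with an isomorphism $\Psi:\widetilde P\simeq H$. Through the exact sequence
\begin{equation}\label{eqtilde}
0\longrightarrow(H/\omega)^{(p)}\longrightarrow\widetilde P\longrightarrow\omega^{(p)}\longrightarrow0,
\end{equation}
it defines maps $\phi$ and $V$, making $H$ a family of Dieudonn\'e spaces.

Lau \cite[\S\S2--4]{La} attaches a truncated display to every Barsotti--Tate group of level $2$ over $R$. His functor is additive and compatible with base change and duality. Reducing its structural isomorphism to $R$ gives a triple, whose Dieudonn\'e space is that of $G[p]$, with $\omega=\omega_{G^D}$.

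Over $\overline{\mathbf M}=\mathbf M\otimes\kappa_E$, consider the tautological pair, with $P=\Lambda\otimes W_2(R)$. Let $\cD\to\overline{\mathbf M}$ be the scheme of $\OO$-linear isomorphisms $\Psi$. The smooth group $\cG_2:R\mapsto\cG(W_2(R))$ acts on $\cD$ by change of basis.

\begin{lemm}
The scheme $\cD_k$ is integral and normal.
\end{lemm}

\begin{proof}
The scheme $\overline{\mathbf M}_k$ is integral and normal. For a totally ramified extension, this is the theorem of Pappas and Rapoport that the special fibre is a reduced, normal Schubert variety \cite[\S5]{PR}. After extension of scalars, the general local model is a product of these.

The module $\widetilde P$ is flat over $\overline{\mathbf M}$. At a geometric point $\Spec K$ it is free of rank $h$ over $\OO\otimes K$, because $Q$ is a lattice over a product of discrete valuation rings. So it is locally free over $\OO\otimes\OO_{\overline{\mathbf M}}$, and $\cD\to\overline{\mathbf M}$ is a torsor under the smooth connected group $\cG_{\FF_p}$.
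\end{proof}

\subsection{Descent to the reflex field}

\begin{prop}\label{proD}
For every $N$, the $\cG_2$-invariant sections of $(\det\omega)^N$ on $\cD$ form a $\kappa_E$-vector space of dimension at most one. For $N=N_\mu$ it has dimension one, and a generator is invertible exactly at the $\mu$-ordinary points.
\end{prop}

\begin{proof}
This space commutes with extension of the base field, so we work over $k$.

Let $\Spec R$ be an affine open in the perfection of $\cD_k$, and put $M=\Lambda\otimes W(R)$. The isomorphism $\Psi$ shows that $Q/pQ$ is free over $\OO\otimes R$. So $Q$ is free over $\OO\otimes W(R)$, and $\Psi$ lifts to an $\OO$-linear, $\sigma$-linear bijection $Q\to M$. Taking its inverse as $V$ makes $M$ a Dieudonn\'e $\OO$-module of signature $\mu$.

By Proposition~\ref{protors}, the values of $\ha(M)$ depend only on the Dieudonn\'e space of the triple. The sections $\ha(M)$ therefore glue, and by Lemma~\ref{lemdesc} the resulting section comes from $\cD_k$. It is invariant on geometric points, hence invariant, since $\cG_2\times\cD_k$ is reduced.

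Its non-vanishing locus is the set of $\mu$-ordinary points. This set is non-empty and open, hence dense. It is a single orbit, since each of its points lifts to a module isomorphic to $M^{ord}$. So an invariant section of any weight is determined by its value at one point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrA}, except (2)]
Let $r\geq2$, and consider the triple of $G[p^2]$. Locally on $S$, an $\OO$-linear trivialization of $H$ lifts to one of $P$, by Nakayama's lemma. It defines a morphism $S\to\cD$, and two choices differ by a point of $\cG_2$. Fix a generator in Proposition~\ref{proD}. Its pullbacks glue to a section $\ha(G)$ with the required non-vanishing locus. Assertion (1) follows from the construction and Proposition~\ref{protors}. Assertion (3) follows from Lemma~\ref{lemweight}, since the automorphisms of $M^{ord}$ act on all its truncations.

Now let $F$ be unramified. The truncation from level $2$ to level $1$ is then a smooth surjection between smooth stacks of $\OO$-modules (\cite{We}; see \cite[\S\S8--9]{He}). Its fibre product with itself is reduced. The two pullbacks of $\ha$ agree at geometric points by (1), so they are equal, and $\ha$ descends to level $1$.
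\end{proof}

\begin{rema}
For unramified $F$, the stack of $\OO$-modules of level $r$ is smooth and has a single $\mu$-ordinary point. The invariant of \cite{He} and $\ha^{(p^f-1)/N_\mu}$ vanish at all other points, so they are proportional.
\end{rema}

\section{Compatibility with duality}\label{sectD}

\begin{proof}[Proof of Theorem~\ref{thrA} (2)]
The dual of a triple is $(P^\vee,\omega^\perp,{}^t\Psi^{-1})$. Fix an $\OO$-linear isomorphism of $\Lambda$ with its $\ZZ_p$-dual. Taking orthogonals identifies the generic fibres of the local models of $\mu$ and $\mu^D$, and hence their closures. So $G^D$ has signature $\mu^D$.

Let $\chi_j^D$ and $a_j^D$ be attached to $\mu^D$. The sets $\{\tau:q_\tau\geq j\}$ and $\{\tau:h-q_\tau\geq h+1-j\}$ are complementary. Hence $\chi_j\chi^D_{h+1-j}=\mathrm{Norm}_{\kappa_F/\FF_p}^{\,e}$, which shows that $N_{\mu^D}$ divides $N$. We also get $a_j+a^D_{h+1-j}=ef$, so the dual of $M^{ord}$ has the $\mu^D$-ordinary Newton polygon.

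By \eqref{eqtilde}, $\det\Psi$ trivializes $(\det H)^{p-1}$. As $\det H=\det\omega\otimes(\det\omega^\perp)^{-1}$, we obtain a functorial isomorphism $(\det\omega)^N\simeq(\det\omega^\perp)^N$, which depends only on the Dieudonn\'e space. For the universal triple on $\cD$, the two sides of the desired equality are now non-zero invariant sections of $(\det\omega)^N$. They are proportional by Proposition~\ref{proD}. We conclude by pullback, and for $r=1$ by descent.
\end{proof}

\section{$\mu$-ordinary $p$-divisible groups over $\OO_C$}\label{sectC}

We take the notation of Theorem~\ref{thrB}. By Scholze and Weinstein \cite[Theorem B]{SW}, a $p$-divisible group $G$ over $\OO_C$ is equivalent to the pair formed by its Tate module $T$ and its Hodge--Tate subspace $\Xi\subset T\otimes C$.

Let $X$ be the Fargues--Fontaine curve, with its point $\infty$ of residue field $C$ and a local parameter $t$ there. Let $\mathcal E\supset T\otimes\OO_X$ be the bundle of sections with at most a simple pole at $\infty$, with polar part in $t^{-1}\Xi$. Its Harder--Narasimhan slopes are the slopes of the special fibre of $G$ \cite[\S5.1]{SW}. We also use two consequences of the classification of bundles on $X$ \cite{FF}. The Harder--Narasimhan filtration is compatible with tensor products, and every subbundle of degree $0$ of $T\otimes\OO_X$ comes from a subspace of $T[1/p]$.

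The proposition below extends the description of $\mu$-ordinary $\OO$-modules in the last section of \cite{He}. It is a form of the fact that the $\mu$-ordinary stratum of the flag variety is zero-dimensional; compare \cite{CS}. On rational cocharacters we use the scalar product $\langle x,y\rangle=\sum\chi(x)\chi(y)$, the sum being over the weights of $\GG\subset\GL_n$. It is invariant under the Weyl group and the Galois group.

\begin{prop}\label{profinite}
Suppose that $T=\ZZ_p^n$ and $\Xi\in\GG(C)\cdot\Xi_\mu$. The sum of the squares of the slopes of the special fibre of $G$ is at most $\|\bar\mu\|^2$, with equality exactly in the $\mu$-ordinary case. In that case $G$ is the base change of a member of a finite list of groups over $\OO_{\mathbb C_p}$, which depends only on $\GG\subset\GL_n$ and $\mu$.
\end{prop}

\begin{proof}
Write $\Xi=g\Xi_\mu$, and lift $g$ to the completed local ring at $\infty$. Then $\mathcal E$ comes from the modification of the trivial $\GG$-bundle by $g\mu(t)^{-1}$. The Harder--Narasimhan filtration is a tensor filtration, and it is exact because representations of $\GG$ are semisimple. At the generic point of $X$ it is therefore defined by a rational cocharacter of $\GG$. The dominant representative $\nu$ of this cocharacter is Galois invariant, since $X$ is geometrically connected over $\QQ_p$. Its weights are the slopes of $\mathcal E$, and they lie in $[0,1]$.

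Let $Y$ be the projective $\QQ_p$-variety of filtrations of $\GG$ of type $\nu$. The subbundles $\mathcal F^a=\mathcal E^{\geq a}\cap(T\otimes\OO_X)$ define a morphism $X\to Y$. They satisfy
\[\deg\mathcal E^{\geq a}=\deg\mathcal F^a+\dim(\mathcal F^a_\infty\cap\Xi),\qquad\deg\mathcal F^a\leq0.\]
Two parabolic subgroups contain a common maximal torus. So $\mathcal F_\infty$ and $\Xi$ are defined by cocharacters $\nu',\mu'$ of one torus of $\GG_C$, conjugate to $\nu$ and $\mu$. Take $\mu$ dominant and integrate over $a\in[0,1]$:
\[\|\nu\|^2=\int_0^1\deg\mathcal F^a\,da+\langle\nu',\mu'\rangle\leq\langle\nu',\mu'\rangle\leq\langle\nu,\mu\rangle=\langle\nu,\bar\mu\rangle\leq\|\nu\|\,\|\bar\mu\|.\]
This proves the bound.

Suppose $\|\nu\|=\|\bar\mu\|$. Then $\nu=\bar\mu$, all the $\mathcal F^a$ have degree $0$, and $\nu',\mu'$ lie in a common closed Weyl chamber. The second fact gives $\mathcal F_\infty\in Y(\QQ_p)$. A root that vanishes on $\bar\mu$ vanishes on $\mu$, since $\bar\mu$ is an average of dominant elements including $\mu$. So the parabolic subgroup of $\bar\mu$ is contained in that of $\mu$. By the third fact, $\Xi$ is the image of $\mathcal F_\infty$ under the resulting equivariant projection $Y_{\overline\QQ_p}\to\GG\cdot\Xi_\mu$.

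Finally, $Y(\QQ_p)$ is compact, and the orbits of $\GG(\QQ_p)\cap\GL_n(\ZZ_p)$ on it are open. There are thus finitely many possible pairs $(T,\Xi)$ up to isomorphism, and all are defined over $\overline\QQ_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrB}]
As $\mathcal X$ is flat and noetherian, every point of $S$ is the specialization of an $\OO_C$-point, for some $C$. By Proposition~\ref{profinite} and \eqref{eqclosed}, the $\mu$-ordinary locus is open. The Dieudonn\'e modules at its geometric points come from a fixed finite list of crystals over $k$. Lemma~\ref{lemfin} provides an integer $N$, prime to $p$, adapted to this list.

Theorem~\ref{thrperf}, with $\cG=\GL_n$, gives a section of $(\det\omega_{G^D})^N$ on the perfection of $S$, with the required non-vanishing locus. Since $S$ is noetherian, its $p^m$-th power comes from $S$ for large $m$. If $S$ is weakly normal, Lemma~\ref{lemdesc} allows $m=0$.
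\end{proof}

\section{Newton strata at parahoric level}\label{sectP}

\subsection{The criterion}

We take the notation of Theorem~\ref{thrC}. A $\cG$-crystal is \emph{bounded by $\mu$} if, at each geometric point $\Spec K$, its Frobenius is $b'\sigma$ with $b'\in\cG(W(K))\,\mathrm{Adm}(\mu)\,\cG(W(K))$, where $\mathrm{Adm}(\mu)$ is the admissible set. The variety $X(\mu,b)$ parametrizes these crystals together with an isomorphism of their $\GG$-isocrystal with that of $b$. It has an action of the automorphism group $J_b(\QQ_p)$ of this isocrystal. We use three known facts.

\begin{enumerate}
\item[(i)] The variety $X(\mu,b)$ is closed in the affine flag variety of $\cG$, which is an increasing union of perfections of projective varieties. On the affine Grassmannian of $\GL_n$, the line bundle $\mathcal L=\det(W^n:M)$ is ample \cite{BS}.
\item[(ii)] The $J_b(\QQ_p)$-translates of a bounded subset cover $X(\mu,b)$ \cite{RZ}.
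\item[(iii)] For the maximal element $b$ of $B(\GG,\mu)$, we have $\dim X(\mu,b)=0$ if and only if $\nu_b=\bar\mu$, and this holds when $\GG$ is quasi-split. This is part of the main theorem of He, Nie and Yu \cite{HNY}, who classify all the zero-dimensional $X(\mu,b)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thrC}]
Suppose $\dim X(\mu,b)=0$. Then all its geometric points are defined over $k$, and by (ii) they form finitely many orbits. The classification of $\GG$-isocrystals does not depend on the algebraically closed field \cite{RR}. So the geometric points of the stratum of $b$ come from finitely many $\cG$-crystals $\cP_i$ over $k$.

If $b'<b$, then $\nu_b-\nu_{b'}$ is a non-zero sum of positive coroots with non-negative coefficients. Therefore
\[\|\nu_b\|^2-\|\nu_{b'}\|^2=2\langle\nu_b-\nu_{b'},\nu_{b'}\rangle+\|\nu_b-\nu_{b'}\|^2>0.\]
In $\Sht^{\leq b}$, the stratum of $b$ is thus detected by the Newton polygon of the underlying crystal, and it is open by \eqref{eqclosed}. Theorem~\ref{thrperf} gives a Hasse invariant of weight $N$ as soon as each $\Aut(\cP_i)$ acts trivially on $\lambda(\cP_i)^N$. This condition is also necessary. By Lemma~\ref{lemfin}, it says that $N$ is a multiple of a certain integer prime to $p$.

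Suppose $\dim X(\mu,b)>0$. By (i), it contains the perfection $Z$ of a projective curve. The curve $Z$ injects into the affine Grassmannian of $\GL_n$, so $\mathcal L$ has positive degree on it. For the tautological crystal $M$ on $Z$,
\[\lambda(M)=\det(M:W^n)\otimes\det(W^n:\phi W^n)\otimes\det(\phi W^n:\phi M)\simeq\mathcal L^{p-1},\]
because the middle factor is constant. No positive power of $\lambda$ is then trivial on $Z$. As $Z$ maps to the stratum of $b$, there is no Hasse invariant.

The last assertions of the theorem follow from (iii).
\end{proof}

\subsection{A maximal stratum with no equation}

Nicole, Vasiu and Wedhorn \cite[\S7]{NVW} showed that a $p$-rank stratum need not be locally the non-vanishing locus of a function on its closure. Outside the quasi-split case, this failure already occurs for the maximal Newton stratum. Let $\OO_\Delta=\ZZ_{p^2}[\Pi]$, with $\Pi^2=p$, be the maximal order of the quaternion division algebra over $\QQ_p$.

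\begin{prop}\label{proex}
Let $\cG=\GL_2(\OO_\Delta)$ and $\mu=(1,0,0,0)$. There is a $\cG$-crystal bounded by $\mu$, over the perfection $R$ of $k[s,t,x,y]/(xy)$, whose maximal Newton stratum is not the non-vanishing locus of a section of any line bundle.
\end{prop}

\begin{proof}
Let $M=M_0\oplus M_1$, with $M_0=M_1=W(R)^4$. Let $\ZZ_{p^2}$ act on the two summands through its two embeddings. Let $\Pi$ exchange them, with block matrix $\left(\begin{smallmatrix}0&p\\1&0\end{smallmatrix}\right)$ in both directions. Put
\[A=\begin{pmatrix}[s]&1\\ {}[x]&0\end{pmatrix},\qquad A'=\begin{pmatrix}[t]&1\\ {}[y]&0\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\1&0\end{pmatrix},\]
and define $\phi:M_0\to M_1$ and $\phi:M_1\to M_0$ by the matrices
\[\begin{pmatrix}A&pB\\B&A'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}A'&pB\\B&A\end{pmatrix}.\]
Then $\phi$ commutes with $\Pi$. Both determinants are $\pm([x][y]-p)=\mp p$. So $M$ is a Dieudonn\'e module, and $\phi$ has a cokernel of rank one on each summand. By \cite{KR}, it is bounded by $\mu$.

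At a geometric point, the Newton class is given by the isocrystal $(M_0[1/p],\Pi^{-1}\phi)$. This has rank $4$, and its slopes lie in $[-\frac12,\frac12]$ and have sum $-1$. The only possible break points are $(2,-1)$ and $(3,-1)$. So the maximal class has slopes $(-\frac12,-\frac12,0,0)$, and it is the only one in which $-\frac12$ occurs. The maximal stratum is thus the locus where $\phi$ is not nilpotent on $M/\Pi M$.

In the evident basis of $M/\Pi M$,
\[\phi e_1=sf_1+xf_2,\qquad\phi e_2=f_1,\qquad\phi f_1=te_1+ye_2,\qquad\phi f_2=e_1.\]
On $x=0$, the map $\phi$ sends $e_1,e_2$ into the line of $f_1$, and $\phi^2f_1=(st^p+y^p)f_1$. So the complement of the stratum is $st^p+y^p=0$ on this component. By symmetry it is $ts^p+x^p=0$ on the component $y=0$. Both polynomials are irreducible.

Suppose that a function $g$ has this zero set near the origin. After raising it to a power of $p$, we may assume that it lies in the local ring of $k[s,t,x,y]/(xy)$. Up to units, its restrictions to the two components are $(st^p+y^p)^a$ and $(ts^p+x^p)^b$, with $a,b\geq1$. On $x=y=0$, the monomials $s^at^{pa}$ and $s^{pb}t^b$ then differ by a unit. This gives $a=pb$ and $b=pa$, which is impossible.
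\end{proof}

\end{document}
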